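\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\matr}[1]{\mathbf{#1}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\GF}[1]{\mathbb{F}_{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\iX}{\mathsf{X}}
\newcommand{\us}{\upsilon}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Algorithm}[Lemma]{Algorithm}

\begin{document}

\title{On Universally Decodable Matrices: A Row-by-Row Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Vontobel and Ganesan showed that Pascal's triangle yields $q+1$ universally
  decodable matrices (UDMs) of any size over $\GF{q}$. The usual proof
  translates this statement into the bound on the number of zeros of a
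  polynomial, counted with multiplicity, and then quotes that bound. We give a
  short proof that quotes only the binomial theorem: the received rows are
  listed one at a time, and an explicit vector shows that each row is
  independent of its predecessors. These vectors are the polynomials of Newton
  interpolation. Neither derivatives nor any facts about division or
  factorization of polynomials are needed. The same argument gives the
  determinants in question and the correctness of a fast decoder, and it
  shortens the proof that the construction is unique.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 15A03, 94B05, 94B35

\medskip

\noindent\textbf{Index terms} --- Universally decodable matrices, rank
condition, Pascal's triangle, Newton interpolation, Reed-Solomon codes.

\section{Introduction}
\label{sec:introduction}

Fix a prime power $q$ and positive integers $L$, $N$, and $K$, and write $[M]$
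for the set of integers $i$ with $0 \leq i < M$. Work of Tavildar and
Viswanath~\cite{TV} on slow fading leads to the following model. In order to
transmit a vector $\vect{u} \in \GF{q}^K$ over $L$ parallel channels, one sends
$\matr{A}_{\ell} \cdot \vect{u}$ over channel $\ell \in [L]$, where
$\matr{A}_{\ell}$ is a fixed $N \times K$ matrix. Each channel delivers an
initial segment of its input and erases the rest. The matrices are called
universally decodable matrices (UDMs) if $\vect{u}$ can be recovered whenever
at least $K$ symbols arrive in total. For $N = 1$ this is the defining property
of a maximum distance separable code.

How many channels can be served in this way? For $K = N \geq 2$, Ganesan and
Boston~\cite{GB} found the bound $L \leq q+1$, and matrices attaining it were
given in~\cite{VG05,GV}. The main result of Vontobel and
Ganesan~\cite[Prop.~14]{VG} is that certain explicit matrices of binomial
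coefficients are UDMs for all $N$, all $K$, and all $L \leq q+1$. As they point
out, the resulting codes are essentially those of Rosenbloom and
Tsfasman~\cite{RT}. Such matrices had also been used by Faure~\cite{Faure} and
Niederreiter~\cite{Nied} to construct sequences of low discrepancy.

The simplest earlier proof that we know of is the one in~\cite{VG}; it is still
in use, see e.g.~\cite{LZFZH}. It views a vector in the kernel of the received
rows as a polynomial and shows that this polynomial has too many zeros, counted
with multiplicity. Alternatively, one can evaluate a confluent Vandermonde
determinant by row and column operations, see e.g.~\cite{LL}.

In this paper we do not analyze an unknown kernel vector. For each received
row we write down a vector that is annihilated by the earlier rows but not by
this one. The vectors themselves are classical: they form the Newton basis for
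Hermite interpolation, which is known to make the interpolation conditions
triangular (cf.~\cite{SV} for triangular decompositions over arbitrary fields).
They also occur in the decoder of~\cite[Alg.~19]{VG}, which is the closest
antecedent of our argument. Our contribution is only the observation that one
line of computation with these vectors proves the whole theorem, so that Hasse
derivatives, multiplicities of zeros, and the bound on their number can all be
dropped.

Sec.~\ref{sec:udms} fixes the notation and recalls the upper bound on $L$. The
main result and its complete proof are in Sec.~\ref{sec:construction}, where we
also compare the two proofs and discuss uniqueness. Sec.~\ref{sec:decoding}
reads the proof as a decoder and Sec.~\ref{sec:conclusions} concludes. The
proofs of the upper bound and of uniqueness, on which the main result does not
depend, are deferred to Sec.~\ref{sec:proofs}.

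\section{Universally Decodable Matrices}
\label{sec:udms}

We mostly keep the notation of~\cite{VG}. In particular, all indices start at
zero. The $N \times K$ matrices $\matr{I}_{N,K}$ and $\matr{J}_{N,K}$ have a
one in position $(n,k)$ if $k = n$ and if $k = K-1-n$, respectively, and zeros
elsewhere. A column vector $\vect{u} \in \GF{q}^K$ is identified with the
polynomial $u(\iX) \defeq \sum_{k \in [K]} u_k \iX^k$. We say that a row vector
$\vect{r}$ \emph{annihilates} $u$ if $\vect{r} \cdot \vect{u} = 0$.

\begin{Definition}
  \label{def:udms}
  A \emph{pattern} is a tuple $(\us_0, \ldots, \us_{L-1})$ of integers between
  $0$ and $N$, and its \emph{size} is $\sum_{\ell} \us_{\ell}$. Given
  $N \times K$ matrices $\matr{A}_0, \ldots, \matr{A}_{L-1}$ over $\GF{q}$, the
  pattern \emph{selects} the first $\us_{\ell}$ rows of each $\matr{A}_{\ell}$.
  The matrices are \emph{$(L,N,K,q)$-UDMs} if the selected rows have rank $K$
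  for every pattern of size at least $K$.
\end{Definition}

A pattern of size larger than $K$ can be shortened to one of size $K$, so only
the latter need to be considered. The next lemma, which is~\cite[Lemma~9]{VG},
shows that the range of $L$ covered in Sec.~\ref{sec:construction} is the
largest possible for $2 \leq K \leq 2N$.

\begin{Lemma}
  \label{lemma:bound}
  If $(L,N,K,q)$-UDMs exist and $2 \leq K \leq 2N$, then $L \leq q+1$.
\end{Lemma}

\begin{proof}
  See Sec.~\ref{sec:proof:bound}.
\end{proof}

\section{The Explicit Construction of UDMs}
\label{sec:construction}

Binomial coefficients are read in the prime subfield of $\GF{q}$. We put
$0^0 \defeq 1$ and take $\binom{k}{n} \beta^{k-n}$ to be zero for $k < n$.

\begin{Proposition}[{\cite[Prop.~14]{VG}}]
  \label{prop:main}
  Let $\alpha$ be a primitive element of $\GF{q}$. For all positive integers
  $N$, $K$, and $L \leq q+1$, the $N \times K$ matrices
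  $\matr{A}_0, \ldots, \matr{A}_{L-1}$ given by
  \begin{align*}
    \matr{A}_0 \defeq \matr{I}_{N,K}, \qquad
    \matr{A}_1 \defeq \matr{J}_{N,K}, \qquad
    [\matr{A}_{\ell+2}]_{n,k} \defeq \binom{k}{n} \alpha^{\ell(k-n)}
    \quad (\ell \in [L-2])
  \end{align*}
  are $(L,N,K,q)$-UDMs.
\end{Proposition}

\begin{proof}
  Put $\Lambda \defeq [L] \setminus \{1\}$, $\beta_0 \defeq 0$, and
  $\beta_{\ell+2} \defeq \alpha^{\ell}$. The elements $\beta_{\ell}$,
  $\ell \in \Lambda$, are distinct because $L \leq q+1$. By the binomial
  theorem,
  \begin{align}
    [\matr{A}_{\ell} \cdot \vect{u}]_n
      = \text{coefficient of $\iX^n$ in $u(\iX + \beta_{\ell})$}
    \qquad (\ell \in \Lambda).
    \label{eq:shift}
  \end{align}

  Fix a pattern of size $K$ (with $\us_1 \defeq 0$ if $L = 1$). Start with the
  $\us_1$ selected rows of $\matr{A}_1$, which are distinct unit vectors, and
  append the other $K - \us_1$ selected rows one at a time, going from top to
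  bottom within each matrix. It suffices to show that every step raises the
  rank.

  Suppose that $m_j$ rows of $\matr{A}_j$, $j \in \Lambda$, have been appended
  before the current step, and let
  \begin{align*}
    g(\iX) \defeq \prod_{j \in \Lambda} (\iX - \beta_j)^{m_j}.
  \end{align*}
  Then $\deg g < K - \us_1$, so the selected rows of $\matr{A}_1$ annihilate
  $g$. For every $\ell \in \Lambda$, the lowest non-zero term of
  \begin{align}
    g(\iX + \beta_{\ell})
      = \iX^{m_{\ell}}
        \prod_{j \in \Lambda \setminus \{\ell\}}
          (\iX + \beta_{\ell} - \beta_j)^{m_j}
    \label{eq:product}
  \end{align}
  has degree exactly $m_{\ell}$. By~\eqref{eq:shift}, all rows appended so far
  therefore annihilate $g$, whereas the new row, being row $m_{\ell}$ of some
  $\matr{A}_{\ell}$, does not. Hence the new row is not a linear combination of
  the earlier ones.
\end{proof}

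\begin{Example}
  Take $q = 3$, $\alpha = 2$, $L = 4$, $N = K = 3$, and the pattern
  $(0,0,1,2)$. The three steps use $g = 1$, $g = \iX - 1$, and
  $g = (\iX-1)(\iX-2)$. Multiplying the selected rows by these three columns
  gives
  \begin{align*}
    \begin{pmatrix} 1&1&1 \\ 1&2&1 \\ 0&1&1 \end{pmatrix}
    \cdot
    \begin{pmatrix} 1&2&2 \\ 0&1&0 \\ 0&0&1 \end{pmatrix}
    =
    \begin{pmatrix} 1&0&0 \\ 1&1&0 \\ 0&1&1 \end{pmatrix}.
  \end{align*}
  As in the proof, the product is lower triangular with non-zero diagonal.
\end{Example}

Some comments on the proof are in order.
\begin{itemize}

  \item The proof in~\cite[Sec.~A.6]{VG} also rests on~\eqref{eq:shift},
    written there with Hasse derivatives. It goes on to deduce that a kernel
    vector $u$ is divisible by each $(\iX - \beta_{\ell})^{\us_{\ell}}$, and it
    then quotes the bound on the number of zeros. For a reader who grants that
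    bound, the two proofs are of similar length. However, the bound is just the
    case $\us_1 = 0$ of Prop.~\ref{prop:main} in other words.

    In order to prove the bound, one must pass from the individual divisors to
    their product. One way is to invoke Euclid's lemma or unique factorization
    in $\GF{q}[\iX]$. The other is an induction: write $u = g w$, use the
    computation~\eqref{eq:product} to see that $w$ vanishes at the next
    $\beta_{\ell}$, and split off a further factor by the factor theorem.
    (Eqs.~\eqref{eq:shift} and~\eqref{eq:product} appear in a divisibility
    argument of this kind in~\cite{BCO}.) Of this induction our proof keeps
    only~\eqref{eq:product}. The unknown $u$, the quotient $w$, and the
    division are gone.

  \item The proof also evaluates the determinant of the selected rows. Put
    $d \defeq K - \us_1$. Expanding along the rows of $\matr{A}_1$ leaves the
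    first $d$ columns of the appended rows. The successive polynomials $g$ are
    monic of degrees $0, \ldots, d-1$, so they form a $d \times d$ matrix of
    determinant one. The product of these two matrices is triangular, with
    lowest coefficients from~\eqref{eq:product} on the diagonal. This gives the
    classical confluent Vandermonde value
    \begin{align*}
      \pm \prod_{j, \ell \in \Lambda, \ j < \ell}
        (\beta_{\ell} - \beta_j)^{\us_j \us_{\ell}}.
    \end{align*}

  \item Nothing changes if the $\beta_{\ell}$ are arbitrary distinct elements
    of an arbitrary field.

\end{itemize}

The proof can also be run backwards: if a non-zero polynomial is annihilated by
$K-1$ rows of a basis, then it is not annihilated by the remaining row. This
leads to the uniqueness result of~\cite[Prop.~17]{VG}.

\begin{Proposition}
  \label{prop:unique}
  Let $L = q+1$ and $K = N$, and let $\matr{A}_0, \ldots, \matr{A}_{L-1}$ be as
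  in Prop.~\ref{prop:main}. Suppose that $\matr{A}'_0, \ldots, \matr{A}'_{L-1}$
  are $(L,N,K,q)$-UDMs with $\matr{A}'_0 = \matr{A}_0$ and
  $\matr{A}'_1 = \matr{A}_1$, and that $\matr{A}'_{\ell}$ and $\matr{A}_{\ell}$
  have the same zeroth row for every $\ell$. Then
  $\matr{A}'_{\ell} = \matr{C}_{\ell} \cdot \matr{A}_{\ell}$, $\ell \in [L]$,
  for some invertible lower triangular matrices $\matr{C}_{\ell}$.
\end{Proposition}

\begin{proof}
  See Sec.~\ref{sec:proof:unique}.
\end{proof}

\begin{Remark}
  The statement in~\cite{VG} allows $L \leq q+1$, but its proof uses $L = q+1$,
  and this assumption cannot be omitted. For $q = L = N = K = 3$, replace the
  middle row $(0,1,2)$ of $\matr{A}_2$ by $(0,1,0)$. Every pattern of size
  three then selects either three distinct unit vectors, or two distinct unit
  vectors and $(1,1,1)$, so the matrices are still UDMs. Yet $(0,1,0)$ is not a
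  linear combination of $(1,1,1)$ and $(0,1,2)$.
\end{Remark}

\section{Decoding}
\label{sec:decoding}

In the proof of Prop.~\ref{prop:main}, adding a multiple of $g$ to a vector
changes its product with the new row at will and preserves its products with
all earlier rows. The received symbols can therefore be matched one after the
other. The result is the Newton interpolation decoder of~\cite[Alg.~19]{VG},
except that the starting value, which is zero there, takes the symbols of
channel~$1$ into account.

\begin{Algorithm}
  The input consists of the matrices of Prop.~\ref{prop:main}, a pattern of
  size $K$, and the symbols $y_{\ell,n} \defeq [\matr{A}_{\ell} \cdot
  \vect{u}]_n$, $\ell \in [L]$, $n \in [\us_{\ell}]$. The steps below return
  $\vect{u}$ after $O(K^2)$ field operations.
  \begin{itemize}
    \item Start with $h(\iX) := \sum_{n \in [\us_1]} y_{1,n} \iX^{K-1-n}$ and
      $g(\iX) := 1$.
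    \item For each $\ell \in \Lambda$ and for $n = 0, \ldots, \us_{\ell} - 1$,
      let $\vect{r}$ be row $n$ of $\matr{A}_{\ell}$ and update
      \begin{align*}
        \vect{h} := \vect{h}
          + \frac{y_{\ell,n} - \vect{r} \cdot \vect{h}}
                 {\vect{r} \cdot \vect{g}} \, \vect{g},
        \qquad \text{then} \qquad
        g(\iX) := (\iX - \beta_{\ell}) \, g(\iX).
      \end{align*}
    \item Return $\vect{h}$.
  \end{itemize}
\end{Algorithm}

\begin{proof}
  The starting value matches the symbols of channel~$1$. By the observation
  above, each update is well defined and matches one more symbol without
  disturbing the earlier ones. In the end all $K$ selected rows annihilate
  $\vect{h} - \vect{u}$, so $\vect{h} = \vect{u}$. There are at most $K$
  updates, each costing $O(K)$ operations.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The universal decodability of the matrices of Vontobel and Ganesan follows from
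the binomial theorem and from reading off the lowest term of a product of
linear factors. The polynomials that are needed anyway for decoding thus
suffice for the existence theorem as well, for all $N$, $K$, and $L \leq q+1$,
and no separate argument about zeros is required.

\appendix

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lemma:bound}}
\label{sec:proof:bound}

We adapt the argument given for $K = N$ in~\cite[Th.~4]{GV}; for bounds in a
more general setting see~\cite{LGV}. We may assume that $L \geq 2$. Because
$0 \leq K-2 \leq 2(N-1)$, there is a pattern of size $K-2$ whose entries are
all smaller than $N$. Let $S$ be the span of the rows it selects and let
$\vect{r}_{\ell}$ be the first row of $\matr{A}_{\ell}$ that it does not
select. For $\ell \neq \ell'$, the selected rows together with
$\vect{r}_{\ell}$ and $\vect{r}_{\ell'}$ form a basis. Hence $\GF{q}^K / S$ is
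a plane in which $\vect{r}_0, \ldots, \vect{r}_{L-1}$ span $L$ different lines
through the origin. There are only $q+1$ such lines.

\subsection{Proof of Prop.~\ref{prop:unique}}
\label{sec:proof:unique}

The idea of excluding all field elements but one is taken
from~\cite[Sec.~A.7]{VG}; we need one induction instead of two nested ones.

Fix $\ell \geq 2$, put $\beta \defeq \beta_{\ell}$, and write $r_n(u)$ for the
product of row $n$ of $\matr{A}'_{\ell}$ with $\vect{u}$. We claim that $r_n$
annihilates all multiples of $(\iX - \beta)^{n+1}$ of degree less than $K$.
Assume this for all rows above row $n$, and put
$g_j \defeq \iX^j (\iX - \beta)^n$.
\begin{itemize}

  \item Let $j + n < K$. Then $g_j$ is annihilated by the first $j$ rows of
    $\matr{A}'_0$, the first $K-1-j-n$ rows of $\matr{A}'_1$, and the first $n$
    rows of $\matr{A}'_{\ell}$. These $K-1$ rows and $r_n$ form a basis, so
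    $r_n(g_j) \neq 0$.

  \item Let $j + n + 1 < K$ and $\gamma \in \GF{q} \setminus \{\beta\}$. Then
    $r_n\bigl((\iX - \gamma) g_j\bigr) \neq 0$ as well. For $\gamma = 0$ this
    is the previous case. Otherwise, since $L = q+1$, we have
    $\gamma = \beta_i$ for some $i \notin \{0,1,\ell\}$, and the same argument
    applies with the last selected row of $\matr{A}'_1$ replaced by the zeroth
    row of $\matr{A}'_i$.

\end{itemize}
For $j + n + 1 < K$, the affine function
$\gamma \mapsto r_n(\iX g_j) - \gamma \, r_n(g_j)$ is thus not constant and
does not vanish at any $\gamma \neq \beta$. So it vanishes at $\beta$, that is,
$r_n$ annihilates $\iX^j (\iX - \beta)^{n+1}$. This proves the claim.

By~\eqref{eq:shift}, $\matr{A}_{\ell}$ maps $(\iX - \beta)^k$ to the $k$-th
unit vector. The invertible matrix
$\matr{C}_{\ell} \defeq \matr{A}'_{\ell} \cdot \matr{A}_{\ell}^{-1}$ therefore
has the entries $[\matr{C}_{\ell}]_{n,k} = r_n\bigl((\iX - \beta)^k\bigr)$,
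and by the claim these are zero for $k > n$.

\end{document}
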